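\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\rb}{\bar r}
\newcommand{\Bb}{\bar B}
\newcommand{\wb}{\bar w}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\begin{document}

\title{Noncommutative geometry, $f(R)$ modified gravity, and the
instability of flat rotation curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The full field equations are used to find the functions $f(R)$ selected
by a noncommutative-geometry source and a flat rotation curve. The
smearing enters through an $R^2$ term with an explicit coefficient. It
is then proved that these halos are linearly unstable and that no other
$f$ with $f_R>0$ and $f_{RR}\ne0$ does better: in a stable static
spherical exterior, the rotational velocity cannot fall off like a power
slower than $r^{-(2\sqrt2-1)/4}\approx r^{-0.457}$. This exponent is
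sharp.
\end{abstract}

\section{Introduction}

Flat galactic rotation curves can be produced without dark matter by the
Lagrangian $f(R)\propto R^{1+\eps}$. The relevant vacuum solution is due
to Clifton and Barrow \cite{CB05}, and its use as a halo with
$\eps\approx v^2$, where $v$ is the rotational velocity, to B\"ohmer,
Harko, and Lobo \cite{BHL}. Kuhfittig \cite{pK18,pK21} has argued that a
noncommutative-geometry background leads to the same form,
$f(R)\approx kR^{1+\eps}$, and hence to a model for dark matter. That
argument leaves $\eps$ undetermined, and it rests on a single field
equation written for a constant redshift function.

A halo must also survive small disturbances. The Clifton--Barrow solution
is an attractor among \emph{static} solutions, but time-dependent
perturbations were left open in Ref.~\cite{tC06} and lie outside the
recent analysis of Campbell, Bittencourt, and Dunsby \cite{CBD26}. These
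authors note that $f_{RR}<0$ on that solution. This is the sign associated
with the Dolgov--Kawasaki instability in matter \cite{DK03,vF06}, but we
will see that it does not decide the stability of an exterior region.
Obstructions of other kinds come from lensing \cite{SW04} and from the
growth of cosmological structure \cite{CP26}.

This note has two aims. The first is to determine $f(R)$ from all the
field equations, including the exponent and the noncommutative correction
(Theorem~\ref{T:f}). The second and main aim is to settle the stability
question for arbitrary $f$, with or without the smeared source
(Theorems~\ref{T:main} and~\ref{T:finite}). The tool is an exact identity
that removes $f$ from the energy of a radial perturbation. To our
knowledge, the identity and the resulting sharp bound on the rotation
curve are new.

\section{Smeared sources and $f(R)$ modified gravity}

In the approach of Nicolini, Smailagic, and Spallucci \cite{NSS06},
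noncommutativity is represented by spreading a point mass $M$ over a
length $\sqrt\beta$. We take the density used in Ref.~\cite{pK18} and the
pressures prescribed in Ref.~\cite{NSS06}:
\begin{equation}\label{E:source}
 \rho=\frac{M\sqrt\beta}{\pi^2(r^2+\beta)^2},\qquad p_r=-\rho,\qquad
 p_t=-\rho-\tfrac12r\rho'.
\end{equation}
Here $r$ is the areal radius and $c=G=1$. This stress-energy tensor is
conserved in every spherically symmetric metric, static or not, so it
requires no further assumption when the metric is perturbed. We allow
$M=0$, which describes the vacuum outside any bounded spherical body.

The action $\frac1{16\pi}\int\sqrt{-g}\,f(R)\,d^4x$ gives the field
equations
\begin{equation}\label{E:field}
 FR_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F-8\pi T_{\mu\nu}
 =\tfrac12fg_{\mu\nu},\qquad F=f_R=\frac{df}{dR}.
\end{equation}
(See Ref.~\cite{SF10} for a review.) Solutions are assumed smooth. The
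function $f$ is assumed smooth, with $F>0$, at the values of $R$ actually
attained. Nothing is assumed about $f$ at the limiting value of $R$ as
$r\to\infty$.

\section{Noncommutative geometry and rotation curves}\label{S:static}

Consider the line element
\begin{equation}
 ds^2=-e^{2\Phi(r)}dt^2+\frac{dr^2}{B(r)}+r^2d\Omega^2,\qquad
 B=1-\frac{2m(r)}r,
\end{equation}
and let a dot denote $d/d\tau$, where $\tau=\ln r$. The velocity on a
circular orbit is given by $v^2=\dot\Phi$ \cite{BHL}, and we write $w=v^2$.
Our standing hypothesis is that, for all sufficiently large $r$,
\begin{equation}\label{E:H}
 0\le w\le\tfrac19,\qquad 0<B_1\le B\le B_2<\infty,
\end{equation}
with arbitrary constants $B_1$ and $B_2$. Galaxies have $w\approx10^{-6}$.
Asymptotic flatness is not required.

The Ricci tensor has the components
\begin{align*}
 r^2R^t{}_t&=-B(\dot w+w+w^2)-\tfrac12w\dot B,\\
 r^2R^r{}_r&=-B(\dot w-w+w^2)-(1+\tfrac12w)\dot B,\\
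 r^2R^\theta{}_\theta&=1-B(1+w)-\tfrac12\dot B,
\end{align*}
so that
\begin{equation}\label{E:R}
 r^2R=2-2B(1+w+w^2+\dot w)-(2+w)\dot B.
\end{equation}
The corresponding components of $r^2\nabla^\mu\nabla_\nu F$ are
$Bw\dot F$, $B(\ddot F-\dot F)+\frac12\dot B\dot F$, and $B\dot F$. Put
\begin{equation}\label{E:S}
 z=2+\frac{\dot F}F,\qquad
 S=\frac{8\pi r^2(\rho+p_t)}F
  =\frac Q{r^2F}\Big(\frac{r^2}{r^2+\beta}\Big)^3,\qquad
 Q=\frac{16M\sqrt\beta}\pi.
\end{equation}
Subtracting the $t$ component of Eq.~(\ref{E:field}) from the $r$ and
$\theta$ components yields
\begin{gather}
 \frac d{d\tau}\big(z\sqrt B\big)=-\sqrt B\,\big[z^2-(5+w)z+6\big],
 \label{E:rt}\\
 (1-w)\Big(\frac{\dot B}{2B}+z-1+w\Big)-\dot w=\frac{1-S}B.
 \label{E:tht}
\end{gather}

These two equations are also sufficient, as in the vacuum reconstruction
of Ref.~\cite{MV06}. If they hold, the left side of Eq.~(\ref{E:field}) is
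a multiple of $g_{\mu\nu}$ and so defines a function $f(r)$. Its divergence
is $\frac12F\nabla_\nu R$ by the Bianchi identity, whence
$\dot f=F\dot R$. Wherever $\dot R\neq0$, we therefore have a solution of
an $f(R)$ theory.

Next we show that \emph{$z$ lies between two positive constants.} For
$z\le1$ and for $z\ge4$, the bracket in Eq.~(\ref{E:rt}) exceeds a positive
multiple of $1+z^2$. Let $\xi=z\sqrt B$. If $\xi<\sqrt{B_1}$ at some point,
then from there on $z<1$ and $\dot\xi\le-C(1+\xi^2)$ with $C>0$. So $\xi$
would diverge at a finite radius, which is impossible. If
$\xi>4\sqrt{B_2}$, then $\xi$ is decreasing, so $\xi$ is also bounded
above. This proves the claim. As a consequence,
\begin{equation}
 \rb=r\sqrt F,\qquad\text{for which}\quad \frac{d\ln\rb}{d\tau}=\frac z2,
\end{equation}
increases to infinity, and $0\le S\le Q/\rb^2\to0$.

\section{The determination of $f(R)$}\label{S:f}

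In this section the rotation curve is flat, so that $w>0$ is constant, and
we assume in addition that $m/r\le1/10$. With $Y=1/[(1-w)B]$,
Eqs.~(\ref{E:rt}) and (\ref{E:tht}) become
\begin{equation}\label{E:system}
\begin{aligned}
 \dot z&=(4+2w)z-6-zY(1-S),\\
 \dot Y&=2Y\,[\,z-1+w-Y(1-S)\,].
\end{aligned}
\end{equation}

For $S=0$, the equilibria with $Y>0$ satisfy $Y=z-1+w$ and
$z^2-(5+w)z+6=0$. Define $\eps\in(0,\frac1{10})$ by
\begin{equation}\label{E:eps}
 w=\frac{\eps(1+2\eps)}{1-\eps},\qquad\text{that is,}\qquad
 \eps=\frac{\sqrt{1+10v^2+v^4}-1-v^2}4.
\end{equation}
The smaller root gives the Clifton--Barrow point
\begin{equation}
 z_0=2(1-\eps),\qquad Y_0=\frac{1-2\eps+4\eps^2}{1-\eps},
\end{equation}
at which $B>1$. The larger root has $Y\ge2$.

Our assumptions give $Y\le5/[4(1-w)]<(4+2w)/3$. In the strip
$0<Y<(4+2w)/3$, the only equilibrium is $(z_0,Y_0)$. There the vector field
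with $S=0$, divided by $Y$, has the positive divergence $(4+2w-3Y)/Y$, so
the strip contains no periodic or homoclinic orbit. By the
Poincar\'e--Bendixson theorem, its only nonempty compact invariant set is
the equilibrium. By Sec.~\ref{S:static}, our solution remains in a compact
subset of the strip, and $S\to0$. Its limit set is therefore invariant
under the system with $S=0$ \cite{lM56}. Hence $(z,Y)\to(z_0,Y_0)$.

To find the rate, let $X=(z-z_0,Y-Y_0)$ and write Eq.~(\ref{E:system}) as
$\dot X=JX+\mathbf g$, where
\[
 J=\begin{pmatrix}6/z_0&-z_0\\2Y_0&-2Y_0\end{pmatrix},\qquad
 \mathbf g=S\begin{pmatrix}z_0Y_0\\2Y_0^2\end{pmatrix}+O(|X|^2+S|X|).
\]
The polynomial
\begin{equation}\label{E:poly}
 \det(J+\mu I)=(\mu+6/z_0)(\mu-2Y_0)+2z_0Y_0
\end{equation}
is negative at $\mu=0$. At $\mu=z_0/2$ and $\mu=z_0$ its values are,
respectively,
\[
 3(1-\eps)^2-3+6\eps^2-\frac{18\eps^2}{(1-\eps)^2}<0,\qquad
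 \Delta=4(1-\eps)^2-\frac{18\eps^2}{(1-\eps)^2}>0.
\]
So $J$ has one positive eigenvalue and one eigenvalue $-\lambda$, with
\begin{equation}\label{E:lambda}
 z_0/2<\lambda<z_0
\end{equation}
and eigenvector $\mathbf e=(z_0,\lambda+6/z_0)$.

Adjoining $S$ and $\beta/r^2$ as variables makes the system autonomous,
with the further eigenvalues $-z_0$ and $-2$. The stable-manifold theorem
gives $X=O(r^{-\lambda'})$ for every $\lambda'<\lambda$. It follows that,
for some constants $F_0>0$ and $c_0$,
\begin{equation}\label{E:integral}
\begin{aligned}
 F&=F_0\,r^{-2\eps}\exp\Big(-\int_\tau^\infty X_1\,d\tau'\Big),\\
 X&=c_0r^{-\lambda}\mathbf e
   -\int_\tau^\infty e^{J(\tau-\tau')}\mathbf g\,d\tau'.
\end{aligned}
\end{equation}
The last integral converges because $\mathbf g=O(r^{-z_0})$ and
$\|e^{J(\tau-\tau')}\|\le Ce^{\lambda(\tau'-\tau)}$ for $\tau'\ge\tau$.
Conversely, fix $F_0$ and $c_0$. On a ball in the norm
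$\sup_{r\ge r_1}r^\lambda|X|$, centered at $c_0r^{-\lambda}\mathbf e$, the
last integral has norm $O(r_1^{\lambda-z_0})$ and Lipschitz constant
$O(r_1^{-\lambda})$. For large $r_1$, the contraction principle gives
exactly one solution.

With $\Sigma=Q/(F_0r^{z_0})$, Eqs.~(\ref{E:lambda}) and (\ref{E:integral})
imply
\begin{equation}\label{E:X}
 X=c_0r^{-\lambda}\mathbf e
 -\frac\Sigma\Delta\Big(z_0^2Y_0,\ \frac{12Y_0^2}{z_0}\Big)+o(r^{-z_0}).
\end{equation}
The differential equation shows that this expansion may be differentiated.
By Eq.~(\ref{E:R}),
\begin{equation}
 r^2R\to-R_0,\qquad R_0=\frac{6\eps(1+\eps)}{1-2\eps-2\eps^2}.
\end{equation}
Since $r^2R$ is a smooth function of $z$, $Y$, and $S$, its
$\tau$-derivative tends to zero. Thus $\dot R/R\to-2$, and $R$ can replace
$r$ as the variable.

A small term $\delta B\propto r^{-\mu}$ in $B$ changes $r^2|R|$ by
$h(\mu)\,\delta B$, where
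\[
 h(\mu)=2(1+w+w^2)-(2+w)\mu.
\]
To the order retained, $\delta B=-X_2/[(1-w)Y_0^2]$. Substituting
Eq.~(\ref{E:X}) in $F$ and $R$, we obtain
\begin{equation}\label{E:FR}
 \frac F{|R|^\eps}=\frac{F_0}{R_0^\eps}
 \big[1+\kappa_1c_0r^{-\lambda}+\kappa_2\Sigma+o(r^{-z_0})\big],
\end{equation}
where
\[
 \kappa_1=-\frac{z_0}\lambda
 +\frac{(1-\eps)(\lambda+6/z_0)h(\lambda)}{6(1+\eps)Y_0^2},\qquad
 \kappa_2=\frac1\Delta\Big[z_0Y_0-\frac{h(z_0)}{1+\eps}\Big].
\]
Here $\kappa_1\ne0$. Indeed, its first term is below $-1$, and its second
is below $0.4$ because $h(\lambda)<h(1-\eps)<0.35$, $\lambda+6/z_0<6$, and
$Y_0\ge1-\eps$.

On the right side of Eq.~(\ref{E:FR}) we may replace $r^{-2}$ by $|R|/R_0$,
since $2\lambda>z_0$. Finally, Eq.~(\ref{E:field}) gives $f=O(F/r^2)\to0$,
so that $f=\int_0^RF\,dR$. We have proved the following.

\begin{theorem}\label{T:f}
Suppose that a static solution with the source (\ref{E:source}) satisfies
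(\ref{E:H}), has $m/r\le1/10$, and has constant $v>0$ for large $r$. Then
$R\to0^-$ as $r\to\infty$, and
\begin{equation}\label{E:f}
 f(R)=-k|R|^{1+\eps}+k_1|R|^{1+\eps+\lambda/2}
 -\frac{8\kappa_2M\sqrt\beta}{\pi R_0}\,R^2+o(R^2),
\end{equation}
where $\eps$ is given by Eq.~(\ref{E:eps}) and $\lambda$ is the positive
zero of (\ref{E:poly}). Each pair $k>0$, $k_1\in\mathbb R$ corresponds to
exactly one such solution near infinity, up to a rescaling of $t$, and to
exactly one $f$ near $R=0^-$.
\end{theorem}

For small $v$ we have $\eps\approx v^2$, $\lambda\approx1$,
$\kappa_2\approx1$, and $R_0\approx6v^2$. The noncommutative term is then
\begin{equation}\label{E:nc}
 -\frac{4M\sqrt\beta}{3\pi v^2}\,\big[1+O(v^2)\big]\,R^2.
\end{equation}
So the power law is forced by the rotation curve, while the smearing
determines the coefficient of $R^2$. In fact, the expression integrated in
Ref.~\cite{pK18} is proportional to $\ln(1+y)-y/(1+y)$, with
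$y=\beta R/4v^2$. It is also quadratic in $R$ when both terms are kept.

\section{The connection to stability}\label{S:identity}

From now on $v(r)$ is arbitrary, and $f$ is any function with
$f_{RR}\neq0$ along the solution. We pass to the Einstein frame
\cite{SF10},
\[
 F\,ds^2=-N^2dt^2+\frac{d\rb^2}{\Bb}+\rb^2d\Omega^2,\qquad
 \vp=\sqrt{3/2}\,\ln F.
\]
The function $f$ and the source combine into one potential,
\[
 V(\vp,\rb)=\frac{FR-f}{2F^2}+\frac{8\pi}{F^2}\,\rho\big(\rb/\sqrt F\big).
\]
Let $D=\rb\,\partial/\partial\rb$, $P=D\vp$, $\sigma=N/\sqrt{\Bb}$, and
$A=1-\rb^2V$. With subscripts denoting partial derivatives, the
time-dependent spherical field equations are
\begin{gather}
 D\ln\sigma=\frac12\Big(P^2+\frac{\rb^2\vp_t^2}{N^2\Bb}\Big),\qquad
 \Bb_t=-\Bb P\vp_t,\qquad D(\sigma\rb\Bb)=\sigma\rb A,\label{E:Einstein}\\
 \Bb\,DP+AP-\frac{\rb^2}\sigma\Big(\frac{\vp_t}{\sigma\Bb}\Big)_t
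 =\rb^2V_\vp.\label{E:scalar}
\end{gather}
The angular equation follows from the Bianchi identity.

For the static background, put $\wb=D\ln N$. The two frames are related by
\begin{equation}\label{E:frames}
\begin{gathered}
 N=\sqrt F\,e^\Phi,\qquad \Bb=\frac{z^2B}4,\\
 P=\sqrt6\,\Big(1-\frac2z\Big),\qquad \wb=w+\frac{(1-w)P}{\sqrt6}.
\end{gathered}
\end{equation}
The tortoise coordinate $x$ and the impact parameter $b$ of a tangential
light ray are the same in both frames:
\[
 dx=\frac{d\rb}{\sigma\Bb}=\frac{dr}{e^\Phi\sqrt B},\qquad
 b=\frac{\rb}N=re^{-\Phi},\qquad b_x=(1-w)\sqrt B.
\]
In these variables Eq.~(\ref{E:rt}) reads $D\ln\sigma=P^2/2$, and
Eq.~(\ref{E:tht}) reads
\begin{equation}\label{E:q}
 q_x=N^2(1-S),\qquad q=\frac{\rb^2b_x}b=re^\Phi F\sqrt B\,(1-w).
\end{equation}

Now perturb $\vp$ by $\chi(t,\rb)$ at fixed $\rb$. All three linearized
equations (\ref{E:Einstein}) are satisfied by $\delta\Bb=-\Bb P\chi$ and
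$D\,\delta\ln\sigma=P\,D\chi$, the third by virtue of the static
Eq.~(\ref{E:scalar}). The linearized Eq.~(\ref{E:scalar}) becomes
\begin{equation}\label{E:L}
\begin{gathered}
 b^2\chi_{tt}=\mathcal L\chi\equiv\Bb D^2\chi+AD\chi-U\chi,\\
 U=\rb^2V_{\vp\vp}+\rb^2V_\vp P+\Bb P\,DP.
\end{gathered}
\end{equation}
Since $\Bb D^2\chi+AD\chi=N^{-2}(\rb^2\chi_x)_x$, the function
$\psi=\rb\chi$ obeys
\begin{equation}\label{E:wave}
 \psi_{tt}=\psi_{xx}-W\psi,\qquad W=\frac{\rb_{xx}}{\rb}+\frac U{b^2}.
\end{equation}
Master equations of this kind are standard \cite{BFZ11,BISS26}. Stability
is governed by the quadratic form
\[
 E[\psi]=\int(\psi_x^2+W\psi^2)\,dx.
\]

Suppose that $E[\psi]=-\Gamma^2\int\psi^2dx<0$ for some $\psi$ of compact
support. By the variational principle, every self-adjoint realization of
$-\partial_x^2+W$ then has spectrum at or below $-\Gamma^2$. So
Eq.~(\ref{E:wave}) has square-integrable solutions that grow at least like
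$\cosh\Gamma t$, whichever self-adjoint boundary condition represents the
interior. We call a solution \emph{stable at large distances} if there is
an $r_1$ such that $E[\psi]\ge0$ for all $\psi$ with compact support in
$r>r_1$. This is a necessary condition for linear stability.

The potential $W$ contains the unknown function $f$. In flat space such a
dependence can be removed by means of the translation mode $\vp'$, which
gives a familiar proof of Derrick's theorem \cite{gD64}. We now show that
$N\,d\vp/d\rb=P/b$ serves the same purpose in the self-gravitating case.

From the definition of $V$ and Eq.~(\ref{E:S}),
\[
 \rb^3V_{\rb}=-2S,\qquad
 \rb^3V_{\vp\rb}=K\equiv\frac{2\sqrt6\,\beta S}{r^2+\beta}.
\]
On the background, therefore,
\[
 D\Bb=\Bb(2\wb-P^2),\qquad DA=2(A-1+S)-\rb^2V_\vp P.
\]
Applying $D$ to the static equation $\Bb DP+AP=\rb^2V_\vp$ gives
\[
 \Bb D^2P+(D\Bb+A)DP+P\,DA=2(\Bb DP+AP)+\rb^2V_{\vp\vp}P+K.
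\]
When these relations are inserted in Eq.~(\ref{E:L}), both $V_\vp$ and
$V_{\vp\vp}$ cancel:
\begin{equation}\label{E:LP}
 \mathcal LP=2(1-S)P+2\Bb(1-\wb)DP+K.
\end{equation}
Next, $D(1/b)=-(1-\wb)/b$, and by Eq.~(\ref{E:q}),
\[
 (\Bb D^2+AD)\frac1b=-\frac1{N^2}\Big(\frac qb\Big)_x=\frac{b_x^2-1+S}b.
\]
In $\mathcal L(P/b)$, the cross term $2\Bb\,DP\,D(1/b)$ cancels the term in
$DP$ coming from Eq.~(\ref{E:LP}). Hence
$\mathcal L(P/b)=[(1+b_x^2-S)P+K]/b$. For $Z=\rb P/b=NP$, this says that
\begin{equation}\label{E:Z}
 Z_{xx}-WZ=\frac N{b^2}\big[(1+b_x^2-S)P+K\big].
\end{equation}

For any Lipschitz function $\eta$ of compact support, an integration by
parts gives $E[Z\eta]=\int[Z^2\eta_x^2-Z(Z_{xx}-WZ)\eta^2]\,dx$. Since
$N^2dx=\sigma\,d\rb$, we arrive at the identity
\begin{equation}\label{E:identity}
 E[Z\eta]=\int\Big\{P^2\eta_x^2
 -\big[(1+b_x^2-S)P^2+KP\big]\frac{\eta^2}{b^2}\Big\}\,\sigma\,d\rb.
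\end{equation}
It is exact, it allows $P$ to change sign, and it no longer contains $f$.

\section{Stable halos and dark matter}

\subsection{The decay of the rotation curve}

We first need a bound on $\sigma$. By Sec.~\ref{S:static} and
Eq.~(\ref{E:frames}), $P$ and $b_x$ are bounded, and $N/\sigma=\sqrt{\Bb}$
lies between two positive constants. Moreover, $b$ increases to infinity,
and $b\le C\rb$ because $\sigma$ is nondecreasing. From
$|P|/\sqrt6\le\frac14+\frac16P^2$ we get
\[
 D\ln N=\wb\le\tfrac19+\tfrac14+\tfrac13D\ln\sigma.
\]
Thus $\sigma\le C\rb^{13/36}\sigma^{1/3}$, or $\sigma\le C\rb^{13/24}$.
Since $K=O(\rb^{-2})$, it follows that
\begin{equation}\label{E:finite}
 \int^\infty\frac\sigma{b^4}\,d\rb<\infty,\qquad
 \int^\infty K^2b^{2\nu-2}\sigma\,d\rb<\infty\quad(1\le\nu<\sqrt2).
\end{equation}

Suppose now that the solution is stable at large distances. Call
$\nu\in[1,\sqrt2)$ \emph{admissible} if there is a $\delta>0$ such that
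\[
 1-S-(\nu^2-1)b_x^2\ge2\delta
\]
for all large $r$. Since $S\to0$, the value $\nu=1$ is always admissible.
For admissible $\nu$ and large $L$, let
\[
 \eta=\min\big(b^\nu,\,L^{\nu+1}/b\big).
\]
(Truncated weights of this kind go back to Agmon \cite{sA82}.) Then
$|\eta_x|\le\nu b_x\eta/b$, so for large $r$ the expression in braces in
Eq.~(\ref{E:identity}) is at most
\[
 (-2\delta P^2-KP)\frac{\eta^2}{b^2}\le
 \Big(-\delta P^2+\frac{K^2}{4\delta}\Big)\frac{\eta^2}{b^2}.
\]

To make the support compact, multiply $\eta$ by two cutoffs. The inner one
is fixed and lies in the stable region; its transition zone contributes a
constant independent of $L$. The outer one is a fixed function of $b/L'$,
equal to 1 for $b\le L'$ and to 0 for $b\ge2L'$. Its transition zone
contributes at most $CL^{2\nu+2}\int_{b\ge L'}\sigma b^{-4}d\rb$, which
tends to zero as $L'\to\infty$ by (\ref{E:finite}). The inequality
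$E\ge0$ now gives
\[
 \delta\int_{b\le L}P^2b^{2\nu-2}\sigma\,d\rb\le
 C+\frac1{4\delta}\int^\infty K^2b^{2\nu-2}\sigma\,d\rb,
\]
where both integrals start at a fixed radius. Letting $L\to\infty$,
\begin{equation}\label{E:Agmon}
 \int^\infty P^2b^{2\nu-2}\sigma\,d\rb<\infty
 \qquad\text{for every admissible }\nu.
\end{equation}

Taking $\nu=1$, we find that $\int^\infty P^2d\rb<\infty$. By the Schwarz
inequality, $\vp=\int P\,d\rb/\rb$ converges, so $F$ has a positive limit.
The function $\sigma$ converges as well, and we rescale $t$ so that
$\sigma\to1$. Then
\[
 0\le1-\sigma\le\frac12\int_{\rb}^\infty\frac{P^2(s)}s\,ds,
\]
and the right side is both $O(1/\rb)$ and integrable. Eq.~(\ref{E:q}) is
equivalent to
\begin{equation}\label{E:quad}
 \frac{dq}{d\rb}=\sigma(1-S),\qquad
 \frac{d(b^{-2})}{d\rb}=-\frac{2q\sigma}{\rb^4}.
\end{equation}
Hence $q=\rb+O(1)$ and, as $b\to\infty$, $b^{-2}=\rb^{-2}+O(\rb^{-3})$.
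Consequently,
\[
 b_x=\frac{qb}{\rb^2}\to1,\qquad
 \wb=1-\frac{q\sigma b^2}{\rb^3}=O(1/\rb).
\]
So every $\nu\in[1,\sqrt2)$ is admissible. By Eq.~(\ref{E:frames}),
$v^4\le2\wb^2+P^2/3$. Also $\rb/r$ and $d\rb/dr$ lie between positive
constants. Since $2\nu-2<1$, Eq.~(\ref{E:Agmon}) yields
\begin{equation}\label{E:decay}
 \int^\infty v^4\,r^p\,dr<\infty\qquad\text{for every }p<2\sqrt2-2.
\end{equation}

It remains to show that the exponent cannot be improved. Let
$\gamma=\sqrt2-\frac12$, so that $\frac12<\gamma<1$ and
$\gamma(\gamma+1)=\frac74$. In any unit of length, set
\[
 \vp=\rb^{-\gamma}/\gamma,\qquad P=-\rb^{-\gamma},\qquad
 \sigma=\exp\big(-\rb^{-2\gamma}/4\gamma\big).
\]
This choice fixes $F$, $r$, and $S$, and it satisfies
$D\ln\sigma=P^2/2$. Eq.~(\ref{E:quad}) is solved by
\[
 q=\rb+\int_{\rb}^\infty[1-\sigma(1-S)]\,ds,\qquad
 b^{-2}=2\int_{\rb}^\infty\frac{q\sigma}{s^4}\,ds.
\]
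With $N=\rb/b$ and $\Bb=N^2/\sigma^2$, Eqs.~(\ref{E:rt}) and (\ref{E:tht})
both hold. Each of $N$, $\Bb$, and $b_x$ equals $1+O(\rb^{-2\gamma})$, and
the error terms keep their order under $D$. Eqs.~(\ref{E:frames}) and
(\ref{E:R}) give, up to errors $O(r^{-2\gamma})$,
\[
 v^2=\frac{r^{-\gamma}}{\sqrt6},\qquad
 B=1+\frac{2r^{-\gamma}}{\sqrt6},\qquad
 r^2R=-\sqrt6\,(1-\gamma)\,r^{-\gamma}.
\]
Thus $\dot R>0$ and $\dot F<0$ for large $r$. By Sec.~\ref{S:static}, this
is a solution of an $f(R)$ theory, and $f_{RR}<0$. As $x=\rb+O(1)$,
Eq.~(\ref{E:Z}) gives
\[
 W=\frac{\gamma(\gamma+1)-2}{x^2}+O(x^{-3})=-\frac1{4x^2}+O(x^{-3}).
\]
For large $x$, the positive function $u=\sqrt{x\ln x}$ therefore satisfies
\[
 \frac{u_{xx}}u=-\frac1{4x^2}-\frac1{4x^2\ln^2x}\le W,
\]
and so $E[u\eta]=\int u^2[\eta_x^2+(W-u_{xx}/u)\eta^2]\,dx\ge0$. The
solution is stable at large distances, despite the sign of $f_{RR}$. We
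have now proved the main result.

\begin{theorem}\label{T:main}
Consider a static spherical solution of Eq.~(\ref{E:field}) with the source
(\ref{E:source}), $M\ge0$. Suppose that it satisfies (\ref{E:H}) and that
$f_R>0$ and $f_{RR}\ne0$ along it, $f$ being otherwise arbitrary. If the
solution is stable at large distances, then its rotation curve obeys
(\ref{E:decay}). In particular, $v\sim Cr^{-n}$ with $C>0$ requires
\[
 n\ge\frac{2\sqrt2-1}4=0.457\ldots
\]
For every $M\ge0$ and $\beta>0$, equality is attained by some $f$ and some
solution that is stable at large distances.
\end{theorem}

Every asymptotically flat rotation curve violates (\ref{E:decay}), including
those of Theorem~\ref{T:f}. In that case there are trial functions with
$E<0$ beyond every radius. Choosing them with disjoint supports shows that
the negative spectral subspace is infinite-dimensional.

\subsection{Halos of finite extent}

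Rotation curves are observed over a finite range, so a local statement is
desirable. By Eq.~(\ref{E:frames}),
\[
 v^2=\wb+(1-v^2)\,v_h^2,\qquad v_h^2=-P/\sqrt6.
\]
Here $v_h^2$ is the contribution of the varying $F$, the part that imitates
a dark halo. On an interval $r_1\le r\le r_2$ where $P\ne0$,
Eq.~(\ref{E:identity}) can be written
\begin{gather*}
 E[Z\eta]=\int H\Big[\Big(\frac{d\eta}{dr}\Big)^2
 -\omega\frac{\eta^2}{r^2}\Big]dr,\\
 H=Fe^{3\Phi}\sqrt B\,P^2,\qquad \omega=(1-w)^2+\frac{1-S+K/P}B.
\end{gather*}
Let $\eta=\sqrt{r/H}\,\zeta$ and $a=\frac12(1-\dot H/H)$. Then
\begin{equation}\label{E:local}
 E=\int\big[(\dot\zeta+a\zeta)^2-\omega\zeta^2\big]d\tau,\qquad
 \int\psi^2dx=\int\frac{b^2}B\,\zeta^2d\tau.
\end{equation}
Put $\ell=\ln(r_2/r_1)$, and take $\zeta=\sin[(\pi/\ell)\ln(r/r_1)]$ on the
interval and $\zeta=0$ elsewhere. In $L^2(d\tau)$ we have
$\|\dot\zeta+a\zeta\|\le(\pi/\ell+\max|a|)\,\|\zeta\|$, which gives the
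following estimate.

\begin{theorem}\label{T:finite}
Let $z>0$, $P\ne0$, and $f_{RR}\ne0$ on $[r_1,r_2]$. The solution is
linearly unstable, with growth rate at least $\Gamma$, whenever
\[
 \Gamma^2\equiv\frac{\min\omega-(\pi/\ell+\max|a|)^2}{\max(b^2/B)}>0,
\]
the extrema being taken over $[r_1,r_2]$.
\end{theorem}

As an illustration, consider a weak, slowly varying field in which $S$ and
$K/P$ are negligible. Then $\omega\approx2$, $b^2/B\approx r^2$, and
$a\approx\frac12-d\ln v_h^2/d\ln r$. Suppose that $v$ is constant and that a
Keplerian term $\wb\propto1/r$ supplies at most half of $v^2$, so that
$|a|\lesssim\frac12$. If this holds from 10 to 400 kpc, then
$\Gamma\gtrsim0.41/r_2$. The $e$-folding time is at most about
$3\times10^6$ years, whereas one orbit at 10 kpc with $v=10^{-3}$ takes
$2\times10^8$ years.

Eq.~(\ref{E:local}) can also be checked against a known result. At the
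Clifton--Barrow point with $M=0$, the quantities
\[
 \omega=2(1-2\eps-2\eps^2),\qquad a=\frac{(1+2\eps)(1-4\eps)}{2(1-\eps)}
\]
are constant. Static perturbations then oscillate in $\ln r$ with frequency
\[
 \sqrt{\omega-a^2}
 =\frac{\sqrt{7-28\eps+36\eps^2-16\eps^3-80\eps^4}}{2(1-\eps)}.
\]
This is exactly the frequency obtained from the fourth-order equations in
Refs.~\cite{CB05,tC06}. For constant $a$ the cross term in
Eq.~(\ref{E:local}) integrates to zero, so this halo is unstable as soon as
$\ell>\pi/\sqrt{\omega-a^2}$. For small $v$, the threshold is
$r_2/r_1\approx e^{2\pi/\sqrt7}\approx11$.

\section{Conclusion}

A noncommutative-geometry source and a flat rotation curve determine $f(R)$
at small curvature up to two constants. The leading term is
$-k|R|^{1+\eps}$, with $\eps$ given exactly by Eq.~(\ref{E:eps}), and the
smearing contributes the $R^2$ term (\ref{E:nc}). This makes precise the
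connection proposed in Ref.~\cite{pK18}.

The resulting halo is linearly unstable, however, and changing $f$ does not
cure it. Under the hypotheses of Theorem~\ref{T:main}, the slowest
power-law decline compatible with stability at large distances is
\[
 v\propto r^{-(2\sqrt2-1)/4},
\]
which is close to the Keplerian $r^{-1/2}$. These results concern static
spherical halos that contain no matter other than the smeared source. They
do not cover halos embedded in other matter, or models in which an
oscillating scalar field $\vp$ is itself the dark matter.

\end{document}
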